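\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Entropic stability without foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buzzi and Fisher proved that certain $C^0$-small, $C^1$-large deformations of an Anosov diffeomorphism are entropy-conjugate to it, and that their large entropy measures are almost expansive. We give a short proof of the full theorem. It uses no invariant foliations, no graph transform and no disintegration of measures. They are replaced by one application of Brouwer's fixed point theorem along a finite piece of orbit.
\end{abstract}

\maketitle

\section{The theorem}

Let $M$ be a torus of dimension at least $2$. We identify its tangent spaces by translation. For nearby points $p,q$, the \emph{chord} $q-p$ is the short vector from $p$ to $q$.

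Let $f$ be a $C^1$ Anosov diffeomorphism of $M$ with splitting $E^s\oplus E^u$. Norms and distances refer to an adapted metric: for some $\lambda>1$, we have $\|Df\,v\|\ge\lambda\|v\|$ on $E^u$ and $\|Df\,v\|\le\lambda^{-1}\|v\|$ on $E^s$. The cones of aperture $\alpha$ are
\[
C^u(p)=\{v:\|v^s\|\le\alpha\|v^u\|\},\qquad
C^s(p)=\{v:\|v^u\|\le\alpha\|v^s\|\},
\]
where $v=v^s+v^u\in E^s(p)\oplus E^u(p)$. The hypotheses of \cite{BF} on a $C^1$ diffeomorphism $g$ of $M$ are as follows.

\begin{itemize}
\item[(H1)] \emph{Sparse deformation.} There are $r<\eps$ and points $c_1,\dots,c_N$, at mutual distances greater than $\eps^{1/2}$, such that $g$ is $\eps$-close to $f$ in the $C^1$ distance outside $B_r=\bigcup_iB(c_i,r)$.

\item[(H2)] \emph{Respect of the domination.} Let $q,q'\in B(p,\rho)\setminus\{p\}$ satisfy $q-p\in C^u(p)$ and $gq'-gp\in C^s(gp)$. Then $gq-gp\in C^u(gp)$, $q'-p\in C^s(p)$, and
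\[
\frac{\|gq-gp\|}{\|q-p\|}>\Lambda\,\frac{\|gq'-gp\|}{\|q'-p\|}.
\]

\item[(H3)] \emph{Near hyperbolicity.} The map $g$ has a dominated splitting $E^{cs}\oplus E^{cu}$ such that, for some $C$ and all $n\ge0$,
\[
\|Dg^nv\|\ge C^{-1}e^{-\gamma n}\|v\|\ \text{ on }E^{cu},\qquad
\|Dg^nv\|\le Ce^{\gamma n}\|v\|\ \text{ on }E^{cs}.
\]
\end{itemize}
In \cite{BF} this splitting is the one produced by the invariant cones, so that
\begin{equation}\label{incl}
E^{cu}\subset C^u,\qquad E^{cs}\subset C^s.
\end{equation}
We use the same convention. The appendix checks that \eqref{incl} is in any case automatic.

All measures are invariant Borel probabilities. The maps $f$ and $g$ are \emph{entropy-conjugate} if there are invariant Borel sets $X,Y\subset M$ and a Borel isomorphism $Y\to X$ conjugating $g$ to $f$, with
\[
\sup_{\mu(X)=0}h(f,\mu)<\htop(f),\qquad \sup_{\nu(Y)=0}h(g,\nu)<\htop(g).
\]
Put $\Gamma_\delta(x)=\{y:d(g^kx,g^ky)\le\delta\text{ for all }k\in\mathbb Z\}$. A set of measures is \emph{almost expansive} if there is $\delta>0$ such that $\Gamma_\delta(x)=\{x\}$ almost everywhere for each of them.

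\begin{theorem}[Buzzi--Fisher {\cite[Theorem 2.7]{BF}}]
Given $f$ and $N\ge1$, there are $t>0$ and $h_1<\htop(f)$ with the following property. Let $\eps,\alpha,\gamma\in(0,t)$, $\rho=(\eps^{1/2}-2\eps)\diam M$ and $\Lambda\ge1$. If $g$ satisfies \textup{(H1)--(H3)}, then $g$ is entropy-conjugate to $f$. Moreover $h_1<\htop(g)$, and the set of ergodic measures of $g$ with entropy greater than $h_1$ is almost expansive.
\end{theorem}

The original statement asks for $\Lambda>(\eps^{1/2}+2\eps)/(\eps^{1/2}-2\eps)$, which is a special case. Numbering refers to the 2011 arXiv version of \cite{BF}. We have corrected two evident misprints in its definitions: the missing factor $\|v\|$ in (H3), and the reversed inequality in almost expansivity. The application to the Bonatti--Viana examples is derived in \cite{BF} from this theorem by an explicit construction, which we do not repeat.

\section{Previous proofs and what is new}

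The proof in \cite{BF} shows that the shadowing semiconjugacy $\pi$ from $g$ to $f$ is injective almost everywhere for measures of large entropy. It rests on three substantial steps.
\begin{itemize}
\item[(a)] A graph transform produces invariant center-stable and center-unstable foliations with $C^1$ leaves (Theorem 3.1).
\item[(b)] A recurrence argument on the relatively independent self-joining shows that the conditional measures on the fibers of $\pi$ live on leaves of one of these foliations (Proposition 4.4). An extension of the Ledrappier--Walters inequality then bounds the entropy lost under $\pi$.
\item[(c)] A combinatorial count of Bowen balls shows that large entropy measures of $f$ give little mass to small balls (Lemma 5.1).
\end{itemize}

I know of no other proof of the full theorem. For the Bonatti--Viana maps, Climenhaga, Fisher and Thompson \cite{CFT} bound the entropy of the sets $\Gamma_\delta(x)$ directly. This avoids (b), but uses the invariant foliations and their product structure. Parra, Ram\'irez and Vivas \cite{PRV} treat partially hyperbolic deformations of linear maps, using invariant center foliations and quoting (c). Plaque families and fake foliations give local entropy bounds for general dominated splittings \cite{BCF,CLY}. They do so at a scale depending on $g$, which may be much smaller than the fibers of $\pi$.

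We keep the overall scheme of \cite{BF}, and simplify all three steps.
\begin{itemize}
\item Step (a) is removed. We only need one auxiliary point for each pair of nearby \emph{finite} orbit segments (Lemma \ref{bracket}). It need not be unique, continuous or equivariant, so Brouwer's theorem supplies it.
\item Step (b) is removed. An orbit segment in a fiber is determined, up to a small error, by sufficiently precise knowledge of its two endpoints. Counting pairs of endpoints bounds the entropy of every fiber (Lemma \ref{entropy}).
\item Step (c) becomes a few lines of compactness (Lemma \ref{atoms}).
\end{itemize}
We also observe that (H2) already limits the contraction of unstable chords in one step (Lemma \ref{step}). As a result the constant $C$ in (H3) is arbitrary, as in the statement; the argument in \cite[\S6.3]{BF} uses the bound with $C=1$. No relation between $\eps$, $\alpha$ and $\gamma$ is needed either.

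The fixed point equations in Lemma \ref{bracket} are the usual ones of shadowing theory \cite{Pil}. Their solvability is an instance of the principle that an orbit joins a horizontal disc to a vertical disc along a chain of covering relations \cite{WZ}. Bounding local entropy through a product structure is in the spirit of \cite{CFT}. The argument for Lemma \ref{atoms} is a standard use of semicontinuity.

\section{Preliminaries}

Besides Brouwer's theorem and basic ergodic theory, we use three classical facts.
\begin{itemize}
\item[(F1)] \emph{Shadowing} (\cite{W70}, \cite[Theorem 1.2.3]{Pil}). There is $K_0=K_0(f)$ such that, if $g$ is a homeomorphism and $\kappa=\sup_xd(fx,gx)$ is small enough, there is a continuous surjection $\pi:M\to M$ with $\pi g=f\pi$ and $d(\pi x,x)\le K_0\kappa$ for all $x$.
\item[(F2)] The number $H=\htop(f)$ is positive and finite. The function $\mu\mapsto h(f,\mu)$ is affine, and it is upper semicontinuous because $f$ is expansive \cite[Chapter 8]{W82}.
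\item[(F3)] \emph{Ledrappier--Walters} \cite{LW}. If $\pi$ is a factor map from $G$ to $F$, both continuous maps of compact metric spaces, then every $G$-invariant $\nu$ satisfies
$h(G,\nu)\le h(F,\pi_*\nu)+\sup_a\htop(G,\pi^{-1}a)$.
\end{itemize}

From now on $g$ is as in the theorem and $t$ is small. Constants in $O(\cdot)$ and $\asymp$ depend only on $f$. The notation $o(\cdot)$ refers to $t\to0$, uniformly in $g$ and in all points and times. We set
\[
\delta=\eps^{3/4},\quad R=\eps^{2/3},\qquad\text{so that}\qquad
\eps=o(\delta),\quad\delta=o(R),\quad R=o(\rho).
\]
For points $p,q$ at distance $o(1)$ we have $d(p,q)=(1+o(1))\|q-p\|$, where the norm may be taken at any point within $o(1)$ of $p$. We write $x_k,y_k,w_k$ for $g^kx,g^ky,g^kw$.

\begin{lemma}\label{close}
We have $d(fx,gx)=O(\eps)$ for all $x\in M$.
\end{lemma}

\begin{proof}
The homeomorphism $F=f^{-1}g$ moves points outside $B_r$ by $O(\eps)$. Let $U=B(c_i,r)$. Since $\partial U$ misses $B_r$, both $U$ and $F(\partial U)$ lie in a Euclidean ball $U'$ of radius $O(\eps)$. A point $z$ at distance $\eps^{1/2}/2$ from $c_i$ is outside $B_r$, so $Fz$ is in neither $U'$ nor $F(U)$. The connected set $M\setminus U'$ contains $Fz$ and misses $\partial F(U)$, so it misses $F(U)$. Thus $F(U)\subset U'$, and $F$ moves every point by $O(\eps)$.
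\end{proof}

So (F1) gives a semiconjugacy $\pi$ with $d(\pi x,x)=O(\eps)$. In particular
\begin{equation}\label{fiber}
\pi^{-1}(\pi x)\subset\Gamma_\delta(x)\qquad\text{for all }x.
\end{equation}

\section{Chords}

Let $V=\bigcup_iB(c_i,\rho)$ and $\chi=\frac12\log\lambda$.

\begin{lemma}\label{step}
There is $L=L(f)>0$ with the following property. Put $\varphi=-L$ on $V$ and $\varphi=\chi$ outside $V$. For all $x\in M$ and $p,q\in B(x,\rho/2)$:
\begin{itemize}
\item[(u)] if $q-p\in C^u(p)$, then $gq-gp\in C^u(gp)$ and $d(p,q)\le e^{-\varphi(x)}d(gp,gq)$;
\item[(s)] if $gq-gp\in C^s(gp)$, then $q-p\in C^s(p)$ and $d(gp,gq)\le e^{-\varphi(x)}d(p,q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $q\ne p$, and let $\theta(q)=d(gp,gq)/d(p,q)$. We compare $q-p$ with chords that are too long to feel the deformation. Choose $q^u,q^s$ so that $q^u-p\in E^u(p)$ and $gq^s-gp\in E^s(gp)$ have length $R$. Since $f$ is bi-Lipschitz and $\eps=o(R)$, Lemma \ref{close} shows that $q^u,q^s\in B(p,\rho)$ and $\theta(q^u)\asymp\theta(q^s)\asymp1$.

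Apply (H2) to the pair $(q,q^s)$ in case (u), and to $(q^u,q)$ in case (s). This gives the cone inclusions. It also gives $\theta(q)\ge e^{-L}$ in case (u) and $\theta(q)\le e^L$ in case (s), for some $L=L(f)$.

If $x\notin V$, the segment from $p$ to $q$ misses $B_r$, so $Dg=Df_p+o(1)$ along it. Hence $gq-gp=Df_p(q-p)+o(\|q-p\|)$. Since $\alpha=o(1)$, we get $\theta(q)\ge\lambda-o(1)\ge e^\chi$ in case (u), and $\theta(q)\le\lambda^{-1}+o(1)\le e^{-\chi}$ in case (s).
\end{proof}

The next lemma takes the place of the foliations.

\begin{lemma}\label{bracket}
There is $K=K(f)$ with the following property. Suppose $d(x_k,y_k)\le\delta$ for all $k$ in a finite interval $I\subset\mathbb Z$. Then there is $w\in M$ such that, for all $k\in I$,
\begin{gather*}
w_k-x_k\in C^u(x_k),\qquad w_k-y_k\in C^s(y_k),\\
\max\{d(x_k,w_k),\,d(y_k,w_k)\}\le K\,d(x_k,y_k).
\end{gather*}
\end{lemma}

\begin{proof}
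We may assume $I=\{0,\dots,n\}$. We look for an orbit $w_k=x_k+v_k$ that starts on the plane $x_0+E^u(x_0)$ and ends on the plane $y_n+E^s(y_n)$.

The points $z_k=\pi x_k$ form an $f$-orbit, so the maps $A_k=Df_{z_k}$ preserve the splitting along it. Vectors at time $k$ will be split and measured at $z_k$. Let $Q_k=\{v:\|v^s\|\le R,\ \|v^u\|\le R\}$. By Lemma \ref{close} and the uniform continuity of $Df$,
\[
g(x_k+v)=x_{k+1}+A_kv+e_k(v)\qquad(v\in Q_k),
\]
where $e_k(v)$, a vector at time $k+1$, is continuous in $v$ and of size $o(R)$.

At time $0$, the plane $E^u(x_0)$ is a graph $\{v^s=S(v^u)\}$. At time $n$, the affine plane $(y_n-x_n)+E^s(y_n)$ is a graph $\{v^u=T(v^s)\}$. By continuity of the splitting, $S$ and $T$ have linear parts of norm $o(1)$. Also $S(0)=0$ and $T(0)=O(\delta)=o(R)$.

Define a continuous map $(v_k)\mapsto(\bar v_k)$ on $Q_0\times\dots\times Q_n$ by
\begin{align*}
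\bar v_0^s&=S(v_0^u),&\bar v_{k+1}^s&=A_kv_k^s+e_k(v_k)^s,\\
\bar v_n^u&=T(v_n^s),&\bar v_k^u&=A_k^{-1}\bigl(v_{k+1}^u-e_k(v_k)^u\bigr),
\end{align*}
for $0\le k<n$. Every right-hand side has norm at most $R/\lambda+o(R)\le R$. So the map sends this compact convex set into itself, and it has a fixed point by Brouwer's theorem.

At a fixed point $v_{k+1}=A_kv_k+e_k(v_k)$. Thus $w_k=x_k+v_k$ is a $g$-orbit with
\[
w_0-x_0\in E^u(x_0),\qquad w_n-y_n\in E^s(y_n),
\]
and $w_k,y_k\in B(x_k,\rho/2)$ for all $k\in I$. Lemma \ref{step} propagates the first cone condition forward from time $0$, and the second backward from time $n$.

Finally, $y_k-x_k=(w_k-x_k)-(w_k-y_k)$, and the angle between $C^u(x_k)$ and $C^s(y_k)$ is bounded below in terms of $f$. This gives $K$.
\end{proof}

\section{Expansivity and entropy}

\begin{lemma}\label{expansive}
If $\nu$ is ergodic for $g$ and $\int\varphi\,d\nu>0$, then $\Gamma_\delta(x)=\{x\}$ for $\nu$-almost every $x$.
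\end{lemma}

\begin{proof}
Let $y\in\Gamma_\delta(x)$, and take $w$ from Lemma \ref{bracket} with $I=\{-n,\dots,n\}$. Apply Lemma \ref{step}(u) to the pairs $(x_k,w_k)$ for $0\le k<n$, and Lemma \ref{step}(s) to the pairs $(y_k,w_k)$ for $-n\le k<0$. We obtain
\[
d(x,y)\le d(x,w)+d(y,w)\le
K\delta\Bigl(e^{-\sum_{k=0}^{n-1}\varphi(x_k)}+e^{-\sum_{k=-n}^{-1}\varphi(x_k)}\Bigr).
\]
The right-hand side depends only on $x$ and $n$. By Birkhoff's theorem for $g$ and $g^{-1}$, it tends to $0$ for $\nu$-almost every $x$.
\end{proof}

\begin{lemma}\label{entropy}
Every $g$-invariant $\nu$ satisfies $h(g,\nu)\le h(f,\pi_*\nu)+4\gamma\dim M$.
\end{lemma}

\begin{proof}
The constants $C'$, $m$, $\beta$ below may depend on $g$. Let $P$ be the projection onto $E^{cu}$ along $E^{cs}$. It is continuous and commutes with $Dg$. By \eqref{incl} and compactness, $\|Pv\|/\|v\|$ is bounded below on $C^u\setminus\{0\}$. Applying (H3) to $Pv$, and arguing symmetrically for $C^s$, we find $C'$ such that for all $m\ge0$,
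\[
\|v\|\le C'e^{\gamma m}\|Dg^mv\|\ \text{ on }C^u,\qquad
\|v\|\le C'e^{\gamma m}\|Dg^{-m}v\|\ \text{ on }C^s.
\]
Fix $m\ge1$ with $e^{\gamma m}\ge2C'$. Since $g^{\pm m}$ are $C^1$ diffeomorphisms, these bounds pass to very short chords at the cost of a factor $2$. So there is $\beta>0$ such that
\begin{equation}\label{tiny}
q-p\in C^u(p),\ \ d(g^mp,g^mq)\le\beta
\ \Longrightarrow\
d(p,q)\le e^{2\gamma m}d(g^mp,g^mq),
\end{equation}
and the same holds with $C^s$ and $g^{-m}$ in place of $C^u$ and $g^m$.

Let $0<\sigma\le\beta/K$ and $n=\ell m$. Suppose that $x,y$ lie in the same fiber of $\pi$, and that
\[
d(x_0,y_0)\le\sigma e^{-2\gamma n},\qquad d(x_n,y_n)\le\sigma e^{-2\gamma n}.
\]
By \eqref{fiber}, Lemma \ref{bracket} gives a point $w$ for $I=\{0,\dots,n\}$. For $k=0,m,\dots,\ell m$ we then have
\[
d(x_k,w_k)\le K\sigma e^{-2\gamma k},\qquad
d(y_k,w_k)\le K\sigma e^{-2\gamma(n-k)}.
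\]
Indeed, the first bound holds at $k=n$, and \eqref{tiny} carries it from $k$ to $k-m$ because $K\sigma\le\beta$. The second holds at $k=0$, and is carried from $k$ to $k+m$ in the same way. Hence $d(x_k,y_k)\le2K\sigma$ at all these times.

Now partition $M$ into at most $C_\sigma e^{2\gamma n\dim M}$ cells of diameter at most $\sigma e^{-2\gamma n}$, with $C_\sigma$ independent of $n$. Classify the points $x$ of a given fiber by the cells containing $x_0$ and $x_n$, and pick one point from each class. By the previous paragraph, these points form an $(\ell,2K\sigma)$-spanning set of the fiber for $g^m$. There are at most $C_\sigma^2e^{4\gamma\ell m\dim M}$ of them. Letting $\ell\to\infty$ and then $\sigma\to0$ gives
\[
\htop(g^m,\pi^{-1}a)\le4\gamma m\dim M\qquad\text{for every }a\in M.
\]
Apply (F3) to $g^m$ and $f^m$, and divide by $m$.
\end{proof}

\begin{lemma}\label{atoms}
For every $\eta\in(0,1)$ there are $r_0>0$ and $h_0\in(0,H)$ such that every $f$-invariant $\mu$ with $h(f,\mu)>h_0$ gives mass less than $\eta$ to every ball of radius $r_0$.
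\end{lemma}

\begin{proof}
Otherwise there are measures $\mu_n\to\mu$ and points $a_n\to a$ with $h(f,\mu_n)\to H$ and $\mu_n(B(a_n,1/n))\ge\eta$. Every closed ball about $a$ has $\mu$-mass at least $\eta$, so $\mu(\{a\})\ge\eta$. Thus $a$ is periodic, and since entropy is affine, $h(f,\mu)\le(1-\eta)H<H$. This contradicts upper semicontinuity.
\end{proof}

\section{Proof of the theorem}

Apply Lemma \ref{atoms} with $\eta=\chi/(2N(\chi+L))$, and put $h_1=(h_0+H)/2$. These constants depend only on $f$ and $N$. Take $t$ so small that the preceding lemmas hold, that $\pi(V)\subset\bigcup_iB(c_i,r_0)$, and that $4t\dim M\le h_1-h_0$. Since $f$ is a factor of $g$, we have $h_0<h_1<H\le\htop(g)$.

Let $\nu$ be an ergodic measure of $g$ with $h(f,\pi_*\nu)>h_0$. Then $\nu(V)\le N\eta$, so
\begin{equation}\label{drift}
\int\varphi\,d\nu=\chi-(\chi+L)\nu(V)\ge\chi/2 .
\end{equation}
By Lemma \ref{expansive}, we have shown for ergodic $\nu$ that
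\begin{equation}\label{key}
h(f,\pi_*\nu)>h_0\ \Longrightarrow\ \Gamma_\delta(x)=\{x\}\ \text{ for $\nu$-almost every }x.
\end{equation}
By Lemma \ref{entropy}, this applies whenever $h(g,\nu)>h_1$. This proves almost expansivity.

Let $X$ be the set of points with exactly one $\pi$-preimage, and let $Y=\pi^{-1}X$. These sets are invariant. They are Borel, because each set $\{a:\diam\pi^{-1}a\ge1/j\}$ is closed. The map $\pi:Y\to X$ is a continuous closed bijection, hence a homeomorphism, and it conjugates $g$ to $f$.

By \eqref{fiber}, the conclusion of \eqref{key} implies $\nu(Y)=1$. So $Y$ has full measure for every ergodic measure of $g$ with entropy greater than $h_1$. Every ergodic measure $\mu$ of $f$ is $\pi_*\nu$ for some ergodic $\nu$: take a typical ergodic component of any invariant lift. So if $h(f,\mu)>h_0$, then $\mu(X)=\nu(Y)=1$.

The entropy of a measure is the average of the entropies of its ergodic components. Therefore
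\[
\sup_{\mu(X)=0}h(f,\mu)\le h_0<\htop(f),\qquad
\sup_{\nu(Y)=0}h(g,\nu)\le h_1<\htop(g),
\]
and $\pi:Y\to X$ is an entropy-conjugacy. \qed

\section*{Appendix: the splitting in (H3)}

We check that, if also $t<\chi/2$, any dominated splitting satisfying the inequalities in (H3) satisfies \eqref{incl}. There is no circularity, since \eqref{incl} entered only through Lemma \ref{entropy}, which is not used here.

Let the chords in Lemma \ref{step} shrink to the point $p=x$. This shows that $Dg_x$ maps $C^u(x)$ into $C^u(gx)$, that its inverse maps $C^s(gx)$ into $C^s(x)$, and that both multiply norms on these cones by at least $e^{\varphi(x)}$.

Take an ergodic $\nu$ with $h(f,\pi_*\nu)>h_0$ and a $\nu$-typical point $x$. By \eqref{drift}, nonzero vectors of $E^u(x)$ grow in the future, and those of $E^s(x)$ grow in the past, at exponential rate at least $\chi/2>\gamma$. Hence $E^u(x)\cap E^{cs}(x)=E^s(x)\cap E^{cu}(x)=\{0\}$. It follows that $\dim E^{cu}=\dim E^u$.

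At each point $p$, a generic plane close to $E^u(p)$ therefore lies strictly inside $C^u(p)$ and is complementary to $E^{cs}(p)$. The same plane works at nearby points. By compactness, we can choose planes $W(p)\subset C^u(p)$ that are graphs of uniformly bounded linear maps $E^{cu}(p)\to E^{cs}(p)$. By domination, $Dg^nW(g^{-n}p)\to E^{cu}(p)$. These planes lie in the closed cone $C^u(p)$, so $E^{cu}(p)$ does too. The other inclusion is symmetric.

\begin{thebibliography}{99}

\bibitem{BCF} J. Buzzi, S. Crovisier and T. Fisher, \emph{Entropy of $C^1$ diffeomorphisms without a dominated splitting}, arXiv:1606.01765.

\bibitem{BF} J. Buzzi and T. Fisher, \emph{Entropic stability beyond partial hyperbolicity}, J. Mod. Dyn. 7 (2013), 527--552; arXiv:1103.2707.

\bibitem{CLY} Y. Cao, G. Liao and Z. You, \emph{Upper bounds on measure theoretic tail entropy for dominated splittings}, arXiv:1901.01694.

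\bibitem{CFT} V. Climenhaga, T. Fisher and D. J. Thompson, \emph{Unique equilibrium states for Bonatti--Viana diffeomorphisms}, Nonlinearity 31 (2018), 2532--2570; arXiv:1505.06371.

\bibitem{LW} F. Ledrappier and P. Walters, \emph{A relativised variational principle for continuous transformations}, J. London Math. Soc. (2) 16 (1977), 568--576.

\bibitem{PRV} L. Parra, S. Ram\'irez and K. J. Vivas, \emph{Entropy stability for diffeomorphisms isotopic to Anosov on $\mathbb T^d$}, arXiv:2609.00490.

\bibitem{Pil} S. Yu. Pilyugin, \emph{Shadowing in Dynamical Systems}, Lecture Notes in Math. 1706, Springer, 1999.

\bibitem{W70} P. Walters, \emph{Anosov diffeomorphisms are topologically stable}, Topology 9 (1970), 71--78.

\bibitem{W82} P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Math. 79, Springer, 1982.

\bibitem{WZ} D. Wilczak and P. Zgliczy\'nski, \emph{Topological method for symmetric periodic orbits for maps with a reversing symmetry}, arXiv:math/0401145.

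\end{thebibliography}

\end{document}
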